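# The Thompson–Sing and Schur–Horn theorems for arbitrary operators on Hilbert space

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

All Hilbert spaces are separable. For a self-adjoint operator $T$, let $\mathcal D(T)$ be the set of diagonals $(\langle Te_i,e_i\rangle)$, where $(e_i)$ is an orthonormal basis in the domain of $T$. For any operator $A$, let $\mathcal T(A)$ be the set of sequences $(\langle Af_i,e_i\rangle)$, where $(e_i)$ and $(f_i)$ are orthonormal bases. These are the diagonals of the operators $UAV$ with $U,V$ unitary. Phases can be absorbed into the bases, so for $\mathcal T(A)$ we consider only nonnegative sequences.

In finite dimensions, $\mathcal D(T)$ is given by the Schur–Horn theorem. Thompson [T] and Sing [S] determined $\mathcal T(A)$. A matrix with singular values $s_1\ge\dots\ge s_n$ and diagonal $d_1\ge\dots\ge d_n\ge0$ exists if and only if

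$$\sum_{i\le k}d_i\le\sum_{i\le k}s_i\quad(k\le n),\qquad \sum_{i\le n}(s_i-d_i)\ge2(s_n-d_n),\tag{1}$$

and it can then be chosen real. We solve both problems in infinite dimensions.

**Previous results on $\mathcal T(A)$.** Jasper, Loreaux and Weiss [JLW] showed that weak majorization characterizes the diagonals of compact operators with given nonzero singular values, with the kernels left unspecified. They also showed that the diagonals of unitaries are the sequences with

$$\sup|u_i|\le1,\qquad 2(1-\inf|u_i|)\le\sum(1-|u_i|).\tag{2}$$

There is also a version for II$_1$ factors [KS]. To our knowledge, $\mathcal T(A)$ was not known for a general fixed compact operator, or for noncompact operators other than multiples of unitaries.

**Previous results on $\mathcal D(T)$.** Building on [K, KW, LW, MT], Bownik and Jasper [BJ1, BJ2] reduced the bounded case to three kernel problems. They solved the compact one in [BJ3]. Zhao's preprint [Z] presents solutions of all three, and hence a characterization for bounded $T$. For unbounded $T$, the case of discrete spectrum is treated in [BJS].

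**What is new.**

- Theorem A determines $\mathcal T(A)$ for every bounded operator, including the effects of kernel and index.
- Theorem B determines $\mathcal D(T)$ for every self-adjoint operator. The new case is that of unbounded operators with essential spectrum. We claim no priority for the bounded case.
- Theorem C is the unrestricted diagonal-to-diagonal theorem for bounded operators. Special cases appear in [BJS, BJ1, BJ2].

**Method.** Chiumiento and Massey [CM] stratify the ideal perturbations of a closed range operator by the essential codimension of null projections, which acts as a relative rank. The same invariant appears here at spectral levels $t$, for $(T-t)_+$ and $(D-t)_+$ with $D=\operatorname{diag}d$. The stratum index is the slope of a scalar function of $t$. For projections this is Kaftal and Loreaux's interpretation [KL] of Kadison's integer. Integrality of these slopes also drives our constructions. We carry them out over $\mathbb R$, so that they apply to nonsymmetric matrices.

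Beyond standard operator theory, we use only (1), (2), and one theorem of [BJS] stated in Section 5.

## 2. Results

A *list* is a countable family of reals, with order ignored. We write $0^\infty$ for infinitely many zeros. The candidate diagonal $d$ has counting measure $\nu$. The measure $\mu$ is either the counting measure of a list $\lambda$, or $\mu(X)=\operatorname{rank}E_T(X)$ for a spectral measure $E_T$.

A point of $[-\infty,\infty]$ is *essential* if all its neighbourhoods have infinite $\mu$-measure. When $\mu$ is infinite, let $a\le b$ be the extreme essential points, and put

$$\delta(t)=\begin{cases}\int(t-x)_+\,d\mu-\sum(t-d_i)_+,&t<a,\\ \int(x-t)_+\,d\mu-\sum(d_i-t)_+,&t>b.\end{cases}$$

The *excesses* are $\sigma_-=\liminf_{t\uparrow a}\delta(t)$ and $\sigma_+=\liminf_{t\downarrow b}\delta(t)$. They are taken to be $0$ at infinite endpoints.

Given a function $\Delta\ge0$ on one side of $c\in\mathbb R$, define

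$$\kappa^\pm(c)=\sup\Big\{z\in\mathbb N_0:\ \int_0 \sup_{0<u\le t}\big(zu-\Delta(c\pm u)\big)_+\frac{dt}{t^2}<\infty\Big\},$$

where only convergence at $0$ matters. Summability conditions of this kind are due to [Z, BJ3]. The inner supremum is monotone in $t$, so $\kappa^\pm(c)\le\liminf_{u\downarrow0}\Delta(c\pm u)/u$. Equality holds if the right side is infinite, or if $\Delta(c\pm u)=ku$ for an integer $k$ and small $u$.

If $\mu$ is infinite on every punctured neighbourhood of $c$ on that side, let $K^\pm(c)$ consist of all $z\in\mathbb N_0\cup\{\infty\}$ with $z\le\kappa^\pm(c)$. Otherwise let $K^\pm(c)=\{\kappa^\pm(c)\}$. Outside $[a,b]$ we always use $\Delta=\delta$. Call $c$ *balanced* if

$$\mu\{c\}=\nu\{c\}+z^-+z^+\quad\text{for some }z^\pm\in K^\pm(c).$$

### Arbitrary operators

Write $A_{<c}$ for the restriction of $A$ that maps the range of $E_{|A|}[0,c)$ to that of $E_{|A^*|}[0,c)$. Define $A_{\le c}$ similarly.

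**Theorem A.** Let $A$ be a bounded operator between infinite-dimensional spaces, and let $d$ be an infinite nonnegative list. Take $\mu$ from $|A|$, so that $b$ is the essential norm of $A$. Put $\sigma=\sigma_+$ and $L=\sigma+\sum(b-d_i)_+$. Then $d\in\mathcal T(A)$ if and only if $\delta\ge0$ on $(b,\infty)$ and the applicable condition below holds.

1. **Case $b=0$.** If $\sigma=0$, then $\dim\ker A=\dim\ker A^*=\nu\{0\}+z$ for some $z\in K^+(0)$.

2. **Case $b>0$, $L<\infty$.** Put $m=\min\operatorname{spec}|A|$ and
$$\Delta(t)=\sigma+\int\big(b-\max(t,x)\big)_+\,d(\nu-\mu)(x),\qquad 0\le t\le b.$$
Then:
   - $\dim\ker A=\dim\ker A^*$ and $\Delta\ge0$;
   - $\Delta(0)+2d_i\ge2m$ for all $i$, strictly if $m$ is not an eigenvalue of $|A|$;
   - if $\sigma=0$, then $b$ is balanced.

3. **Case $b>0$, $L=\infty$.** If $\sigma=0$, then $\mu\{b\}\ge\nu\{b\}+\min K^+(b)$. If $\sigma=0$ and also $\mu(b-\varepsilon,b]<\infty$ for some $\varepsilon>0$, then in addition
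$$(d_i)_{d_i<b}\in\mathcal T(A_{<b}\oplus bI_z),\qquad z=\mu\{b\}-\nu\{b\}-\min K^+(b).\tag{3}$$

Condition (3) is decided by iterating the theorem. At a limit stage one continues with $(A_{\le c},(d_i)_{d_i\le c})$, where $c$ is the infimum of the preceding essential norms. A pair is rejected if its two dimensions and its length do not agree, and a finite pair is tested by (1).

The iteration involves no choices. It stops at a countable stage because the essential norms strictly decrease. A similar pruning occurs in [BJ2].

**Examples.** For unitaries, Theorem A gives (2). For a nonunitary isometry it gives $d_i\le1$ and $\sum(1-d_i)=\infty$. For $A=\operatorname{diag}(1+2^{-j})_{j\ge2}$, the list $(x,1,1,\dots)$ lies in $\mathcal T(A)$ exactly when $1/2<x\le5/4$. For $A\oplus1$, the value $x=1/2$ also occurs.

We will also see that $\mathcal T(A)$ contains every sequence when $A$ is closed, densely defined and unbounded.

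### Self-adjoint operators

Let $\mu$ and $\nu$ be infinite, and put $\beta=\sum_{a<d_i<b}\min(d_i-a,b-d_i)$. A *profile* is a function $\Delta:\mathbb R\to[0,\infty]$, with the convention $\Delta(\pm\infty)=0$, satisfying the following.

**(P1)** $\Delta=\delta$ outside $[a,b]$.

**(P2)** If $a$ is finite, then $\Delta(a)\le\sigma_-$, with equality if $\sum(a-d_i)_+<\infty$. The mirror condition holds at $b$.

**(P3)** If $a<b$, then
$$\Delta(a)+\sum(d_i-a)_+=\infty=\Delta(b)+\sum(b-d_i)_+,\tag{4}$$
and one of two alternatives holds.

- *Infinite type:* $\Delta(a)+\Delta(b)+\beta=\infty$, and $\Delta=\infty$ on $(a,b)$.
- *Finite type:* $\Delta(a)+\Delta(b)+\beta<\infty$, the endpoints are finite, and $\Delta$ is finite and continuous on $[a,b]$. On $(a,b)$, the measure $\mu$ is locally finite, $\Delta''=\mu-\nu$, and $\Delta$ has integer slopes.

**(P4)** Every finite $c\in\{a,b\}$ with $\Delta(c)=0$ is balanced.

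A profile is lower semicontinuous, and is determined by the two numbers $\Delta(a)$ and $\Delta(b)$.

Call $(T,d)$ *exceptional* if $a<b$, $\sigma_-+\sigma_++\beta=\infty$, and some finite endpoint has zero excess while $\mu$ is finite on some $[a,a+\varepsilon)$, respectively $(b-\varepsilon,b]$.

**Theorem B.** Let $T$ be self-adjoint, possibly unbounded, on an infinite-dimensional space, and let $d$ be an infinite list.

1. If a profile exists, then $d\in\mathcal D(T)$.
2. The converse holds if $(T,d)$ is not exceptional.
3. In all cases, $d\in\mathcal D(T)$ if and only if there are disjoint open intervals $I$ and a decomposition $T=T_0\oplus\bigoplus_I T_I$ such that:
   - $T_I$ is the spectral part of $T$ on $I$, plus some eigenvectors for the endpoints of $I$;
   - $T_0$ is diagonal, with eigenvalue list $(d_i)_{d_i\notin\bigcup I}$;
   - each pair $(T_I,(d_i)_{d_i\in I})$ either has a profile, or is finite and satisfies the Schur–Horn conditions.

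Thus an operator unbounded in both directions has every real sequence as a diagonal. If $a$ is finite, $b=\infty$ and $\mu[a,a+\varepsilon)=\infty$ for all $\varepsilon$, the conditions are

$$\delta\ge0,\qquad \sigma_-+\sum(d_i-a)_+=\infty,\qquad \sigma_-=0\ \Rightarrow\ \mu\{a\}\ge\nu\{a\}+\min K^-(a).$$

**Theorem C.** If $T$ is bounded and self-adjoint and $\lambda\in\mathcal D(T)$, then $\mathcal D(\operatorname{diag}\lambda)\subseteq\mathcal D(T)$.

## 3. Necessary conditions

Fix a basis realizing $d\in\mathcal D(T)$. Let $\mu_i$ be the spectral probability measure of $e_i$, so that $\sum\mu_i=\mu$. Put

$$J_i(t)=\int(x-t)_+d\mu_i-(d_i-t)_+=\int(t-x)_+d\mu_i-(t-d_i)_+\ge0.$$

The sum $J=\sum J_i$ is lower semicontinuous. If $R_t$ projects onto the closed span of $\{e_i:d_i\le t\}$, then

$$J(t)=\operatorname{tr}R_t(T-t)_+R_t+\operatorname{tr}R_t^\perp(t-T)_+R_t^\perp.\tag{5}$$

Let $H_{<c},H_{=c},H_{>c}$ be the closed spans of the $e_i$ with $d_i<c$, $d_i=c$, $d_i>c$.

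**Lemma 1.** Suppose $J(c)=0$. These three spaces reduce $T$, and on them $T\le c$, $T=c$, $T\ge c$ respectively. Let $z^-,z^+$ be the multiplicities of the eigenvalue $c$ in $H_{<c},H_{>c}$, so that $\mu\{c\}=\nu\{c\}+z^-+z^+$. If $T$ is bounded on $H_{>c}$, then $z^+\in K^+(c)$, computed from $J$. The mirror statement holds for $z^-$.

*Proof.* The equality $J_i(c)=0$ says that $\mu_i$ is supported on one side of $c$. Hence $H_{>c}$ lies between the ranges of $E_T(c,\infty)$ and $E_T[c,\infty)$, and similarly for $H_{<c}$. This gives the first assertion.

Restrict to $H_{>c}$ and take $c=0$, so that $R_t\to0$ strongly as $t\downarrow0$. Let $P$ project onto a subspace of $\ker T$ of finite dimension $z$. For small $t$, this subspace has an orthonormal basis $(v_k)$ such that the $R_t^\perp v_k$ are orthogonal and have squared norm at least $1/2$. Since $T^{1/2}R_t^\perp v_k=-T^{1/2}R_tv_k$, testing the second trace in (5) on these vectors gives

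$$zt-J(t)\le2\|T^{1/2}R_tP\|_2^2.$$

Let $G_k$ be the supremum of $(zt-J(t))_+$ on $(2^{-k-1},2^{-k}]$. When $G_k>0$, choose $t_k$ in this interval with $zt_k-J(t_k)\ge G_k/2$. The first trace in (5) gives

$$\|R_{t_k}TR_{t_k}\|\le t_k+J(t_k)\le(1+z)2^{-k}.$$

Put $w_k=\|(R_{t_k}-R_{t_{k'}})P\|_2$, where $k'$ is the next such index. If there is none, omit the second projection. Put $w_k=0$ when $G_k=0$. Then $\sum w_k^2\le z$, and for large $k$

$$\sqrt{2^kG_k}\le2\sqrt{1+z}\,\sum_{l\ge k}2^{(k-l)/2}w_l.$$

Young's convolution inequality gives $\sum2^kG_k<\infty$. The integral defining $\kappa^+$ is at most $\sum2^{k+1}G_k$. Hence $z^+\le\kappa^+(0)$.

If $\mu$ is finite on some $(0,\varepsilon)$, then $J(t)\le\operatorname{tr}(t-T)_+=z^+t$ for small $t$. In that case $\kappa^+(0)=z^+$. ∎

**Lemma 2.** The function $J$ satisfies (P1), (P2), and also (4) if $a<b$. If $a=b$, it is a profile. If $a<b$ and $J(a)+J(b)+\beta<\infty$, it is a profile of finite type and $T-D$ is compact.

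*Proof.* (P1) is immediate. (P2) follows from lower semicontinuity and monotone convergence. For finite $a<b$ we have $J(a)+\sum(d_i-a)_+=\operatorname{tr}(T-a)_+=\infty$. This and its mirror image give (4), which is automatic at infinite endpoints. If $a=b$, Lemma 1 gives (P4).

In the last case, (4) forces both endpoints to be finite, so take $a=0$ and $b=1$. For $0\le t\le1$, the function

$$g_t(x)=(1-t)x_++t(x-1)_+-(x-t)_+$$

is a nonnegative tent supported in $[0,1]$. By the definition of $J_i$,

$$J(t)+\int g_t\,d\mu=(1-t)J(0)+tJ(1)+\int g_t\,d\nu<\infty.$$

Since $g_t\le2g_{1/2}$, the function $J$ is continuous on $[0,1]$. On $(0,1)$, the measure $\mu$ is locally finite and $J''=\mu-\nu$.

Let $t\in(0,1)$ not be an atom of $\mu+\nu$. Put $Q=E_T(-\infty,t]$ and $R=R_t$. Since $t\notin\operatorname{spec}T$, (5) shows that $Q-R=QR^\perp-Q^\perp R$ is Hilbert–Schmidt. Modulo compact operators, $T=1-Q$ and $D=1-R$, so $T-D$ is compact.

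All the $J_i$ are affine on a common neighbourhood of $t$. The trace formula for the Fredholm index gives

$$J'(t)=\operatorname{tr}QR^\perp Q-\operatorname{tr}RQ^\perp R=\operatorname{ind}(RQ:QH\to RH)\in\mathbb Z.$$

This is the essential codimension $[Q:R]$, the stratum index of $(T-t)_+$ relative to $(D-t)_+$ in [CM]. Finally, Lemma 1 gives (P4). ∎

**Proof of B(2) and necessity in B(3).** If Lemma 2 does not already provide a profile, put $\Delta=\delta$ outside $[a,b]$, $\Delta(a)=\sigma_-$, $\Delta(b)=\sigma_+$, and $\Delta=\infty$ on $(a,b)$. Only (P4) needs checking.

Suppose $a$ is finite and $\sigma_-=0$. Lemma 1 gives $\mu\{a\}=\nu\{a\}+z^-+z^+$ with $z^-\in K^-(a)$. For $\Delta$ we have $\kappa^+(a)=\infty$. In a nonexceptional pair, either every $z^+$ is allowed, or $\mu\{a\}=\infty$ and we may replace $z^+$ by $\infty$. The same argument applies at $b$.

For B(3), take the components $I$ of the open set $\{J>0\}$. Lemma 1 gives the decomposition. Consider a block with $a<b$. Each finite extreme essential point either lies in $I$, where its excess is at least $J>0$, or is an endpoint of $I$, beyond which the block has no spectrum. So no block is exceptional. ∎

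## 4. Constructions

The diagonal-to-diagonal viewpoint comes from [BJS]. Write $\lambda\to d$ if the following holds. Whenever $(f_j)$ is an orthonormal basis of a *real* Hilbert space, and $q$ is a quadratic form on its algebraic span with $q(f_j)=\lambda_j$, that span contains an orthonormal basis with $q(e_i)=d_i$.

Write $\lambda\rightsquigarrow d$ for the weaker statement in which $q$ is bounded and the new basis is unrestricted. Both relations are transitive and respect disjoint unions. They apply to complex self-adjoint operators by taking the real span of a basis.

The *gap* of a pair of lists is $\Delta(t)=\sum(\lambda_j-t)_+-\sum(d_i-t)_+$, wherever the sums are finite. The *cost* of a modification is the amount by which it lowers the gap. Integer slopes enter through the following observation.

**Lemma 3.** Let $\varphi$ be continuous on $[u,v]$ and piecewise linear with integer slopes inside. If the positive part of $\varphi''$ has mass at most $1$ on $(u,v)$, then $\varphi\ge\min(\varphi(u),\varphi(v))$.

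*Proof.* Otherwise a slope $\le-1$ is followed by a slope $\ge1$. ∎

**Rotations.** Let $f,f'$ be orthonormal with values $x,u$ under $q$, and let $y=(1-r)x+ru$ with $0\le r\le1$. The values of $q(\sqrt{1-\tau^2}f+\tau f')$ at $\tau=\pm\sqrt r$ average to $y$. So the value $y$ is attained for some $|\tau|\le\sqrt r$. The complementary vector $-\tau f+\sqrt{1-\tau^2}f'$ then has value $x+u-y$.

A *step* deletes a term $d_i=(1-r)x+ru$ of $d$, and merges the terms $x,u$ of $\lambda$ into

$$x'=x+u-d_i=rx+(1-r)u.$$

We say that $x$ continues as $x'$ with *ratio* $r$, and $u$ with ratio $1-r$. Deleting equal terms from both lists is also a step, with ratio $0$. Steps have nonnegative cost.

A step is *adjacent* if it deletes equal terms, or if no term of $\lambda$ lies strictly between $x$ and $u$. By Lemma 3, adjacent steps keep a nonnegative gap nonnegative.

**Lemma 4.** Suppose that, from each pair in a class of pairs $(\lambda,d)$, each of the following can be achieved by finitely many steps ending in the class:

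- (i) deleting a prescribed $d_i$;
- (ii) making the product of the successive ratios of a prescribed term of $\lambda$ at most $1/2$.

Then $\lambda\to d$ for every pair in the class.

*Proof.* Implement each step by a rotation, and set aside the vector of value $d_i$. At every stage, each original $f_j$ is a combination of vectors set aside, plus $\gamma_j$ times one remaining vector. No step increases $|\gamma_j|$. For one chosen $j$, the rotation can be taken to multiply $\gamma_j^2$ by at most the relevant ratio.

Apply (i) to every $d_i$, and interleave (ii) infinitely often for every $j$. Then each $\gamma_j\to0$, so the vectors set aside form a basis. ∎

**Lemma 5.**

- (a) If $\lambda,d$ are finite, with equal lengths, equal sums and nonnegative gap, then $\lambda\to d$.
- (b) If $d$ is infinite and positive with finite sum $x$, then $(x,0^\infty)\to d$.
- (c) If $0<u_{n+1}\le u_n/2$ and $\varepsilon=\sum u_n<-y$, then $(y,u_1,u_2,\dots)\to(y+\varepsilon,0^\infty)$.
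- (d) Let $\lambda\subset[a,b]$ have essential points $a<b$, possibly infinite. If $d\subset(a,b)$ is infinite and $\beta=\infty$, then $\lambda\to d$.
- (e) If $\lambda,d$ are positive null sequences with nonnegative gap and equal, possibly infinite, sums, then $\lambda\to d$.

Part (d) extends the self-adjoint case of [MT] to unbounded lists. Part (e) is a real form of results in [KW, BJ1].

*Proof.* For (a), use adjacent steps. The other parts use Lemma 4.

(b) Merge $x$ successively with the zeros, deleting $d_1,d_2,\dots$. The products of the ratios telescope to $0$.

(c) Merge $y$ with $u_1$, deleting $y+\varepsilon$. Then merge the running term $-\sum_{k\ge n}u_k$ with $u_n$ for $n=2,3,\dots$, deleting a zero each time. These ratios are at most $2/3$.

(d) The class is stable under steps, and (i) is clear. For (ii), let $y$ be the current value of the prescribed term. Delete $d_1,d_2,\dots$ in turn, merging $y$ with a term $u$ near $b$ if $y\le d_n$, and near $a$ otherwise. Then $1-r_n=(u-d_n)/(u-y)$.

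At an infinite endpoint we can make this at least $1/2$. At a finite endpoint $c$ we can make it at least $|c-d_n|/(2|c-y|)$. If infinite endpoints are used only finitely often, $y$ stays bounded. In every case $\sum(1-r_n)=\infty$.

(e) Adjacent steps give (i). For (ii), let $y$ be the prescribed term and $y'$ its current value. Since $x'\ge rx$ in every step, it suffices to delete this term or to reach $y'\le y/2$.

First delete all $d_i>y/4$ by adjacent steps. Then, as long as $y'>y/2$ and $\Delta>y/4$ on $(0,y/4]$, delete the largest $d_i$ by merging $y'$ with a term at most $d_i/2$. The cost is at most $\min(d_i,(y'-t)_+)\le\Delta(t)$. Such a step lowers $y'$ by at least $d_i/2$. It can occur only if $\sum d_i=\infty$, since otherwise $\Delta(0+)=0$. So the process stops.

If it stops because $\Delta(t)\le y/4$ for some $t\le y/4$, delete all $d_i>t$ by adjacent steps. Afterwards $y'\le t+\Delta(t)\le y/2$. ∎

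The next result is a real diagonal-to-diagonal form of the compact kernel theorem of [Z, BJ3]. Its last step adapts the Kaftal–Weiss matrix used in [BJ3].

**Proposition 6.** Let $\lambda\ge0$ and $d>0$ be lists with finitely many terms above each $t>0$. Suppose the gap is nonnegative on $(0,\infty)$, the sums are equal, and $z=\mu\{0\}\in K^+(0)$. Then $\lambda\rightsquigarrow d$. If $z=\min K^+(0)$, then $\lambda\to d$.

For a nonnegative gap, equality of the sums means that $\sum d_i=\infty$ or $\liminf_{t\downarrow0}\Delta(t)=0$.

*Proof.* Suppose first that $\lambda$ has $k<\infty$ positive terms. For small $t$ we have $\Delta(t)=\sum\min(t,d_i)-kt$, so $z=|d|-k$. If $d$ is finite, use Lemma 5(a).

If $d$ is infinite, replace a tail by its sum $x$, chosen below all positive terms of $\lambda$. The new gap is unchanged on $[x,\infty)$, concave on $[0,x]$, and zero at $0$. So it is nonnegative. Apply the finite case and then Lemma 5(b).

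Now let $\lambda$ have infinitely many positive terms. Then $d$ is infinite, since otherwise $\Delta(t)=\sum\min(t,d_i)-\sum\min(t,\lambda_j)<0$ for small $t$. If $z=0$, use Lemma 5(e).

The replacement $(x,0)\to(x/2,x/2)$ costs $\min(t,x-t)_+$. If $z=\infty$, choose terms $x_k\downarrow0$ with $\Delta(t)\ge kt$ on $(0,x_k)$. Splitting each with one zero reduces to $z=0$. If $2\le z<\infty$, splitting one small term lowers both $z$ and $\kappa^+(0)$ by one.

It remains to treat $z=1$. Put

$$G(t)=\sup_{0<u\le t}(u-\Delta(u))_+,\qquad F(t)=t^2+\int_0^t\frac{2G(2u)}u\,du.$$

Then $F\ge G$, $F'(0+)=0$ and $\int_0F'(u)\,du/u<\infty$. Let $t_1>t_2>\cdots$ be all the distinct values of $\lambda$ in an interval $(0,t_1]$ on which $F'\le1/2$. Choose $n$ with $t_n\le F(t_1)$, and set

$$x_j=\min(F(t_j),t_n),\qquad t_j'=t_j-x_j+x_{j+1},\qquad \theta_j=\frac{x_j-x_{j+1}}{t_j-x_{j+1}}.$$

We have $t_j'\in(t_{j+1},t_j]$, $0\le\theta_j<1$, and $\sum\theta_j\le2\int_0^{t_1}F'(u)\,du/u<\infty$. We claim that

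$$(0,t_1,t_2,\dots)\rightsquigarrow(x_1,t_1',t_2',\dots).\tag{6}$$

Let $v,f_1,f_2,\dots$ be the given basis. For $\tau$ in the compact product $\prod_j[-\sqrt{\theta_j},\sqrt{\theta_j}]$, put $c_j=\sqrt{1-\tau_j^2}$ and

$$g_j=\Big(\prod_{l\ge j}c_l\Big)v+\sum_{k\ge j}\tau_k\Big(\prod_{j\le l<k}c_l\Big)f_k.$$

These unit vectors depend continuously on $\tau$. They satisfy $g_j=c_jg_{j+1}+\tau_jf_j$ and $g_j\to v$. For any $N$, we can take $\tau_j=0$ for $j>N$ and choose the rotations $\tau_N,\dots,\tau_1$ so that

$$q(g_j)=(1-\theta_j)q(g_{j+1})+\theta_jt_j\qquad(j\le N).$$

By compactness, some $\tau$ satisfies this for all $j$. The $x_j$ obey the same recursion, and both sequences tend to $0$. Hence $q(g_j)=x_j$. The vector $g_1$ and the vectors $-\tau_jg_{j+1}+c_jf_j$ are orthonormal. Their span contains every $f_j$ and $g_j$, so they form a basis. This proves (6).

The cost of (6) vanishes above $t_1$. At $t_k$ it equals

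$$\min(x_1,t_k)-x_k\le(t_k-F(t_k))_+\le\Delta(t_k).$$

Since $x_1=t_n$, the new list has at most one term in each $(t_{k+1},t_k)$. By Lemma 3 its gap is nonnegative. Lemma 5(e) finishes the proof. ∎

**Proposition 7.** Let $\lambda\subset[0,1]$ and $d\subset(0,1)$ be locally finite in $(0,1)$. Let $\Delta\ge0$ be continuous on $[0,1]$ and zero at both ends, with integer slopes and $\Delta''=\mu-\nu$ inside. If $\mu\{0\}\in K^+(0)$ and $\mu\{1\}\in K^-(1)$, then $\lambda\rightsquigarrow d$.

*Proof.* Suppose $\lambda$ has at most one term in $(0,1)$. If $\mu\{1\}<\infty$, concavity gives $\Delta(t)=\mu\{1\}(1-t)$ near $1$. Then $\Delta$ is the gap, and Proposition 6 applies. The case $\mu\{0\}<\infty$ is symmetric.

If both multiplicities are infinite, $\Delta$ has infinite slope at both ends. Lemma 3 gives $\Delta(t)\ge\min(t,\varepsilon,1-t)$ for small $\varepsilon$. So the replacement $(0,1)\to(\varepsilon,1-\varepsilon)$ preserves the hypotheses.

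We may therefore split $\lambda$ into lists $\lambda^0\le t_0\le\lambda^1$, each with a term in $(0,1)$. Put

$$g(t)=\sum_{x\in\lambda^0}(x-t)_++\sum_{x\in\lambda^1}(t-x)_+.$$

Since $(g-\Delta)''=\nu$, the function $(g-\Delta)_+$ is convex. It has integer slopes and vanishes at $t_0$. So it has the same form as $g$, for some lists $d^0\subset(0,t_0]$ and $d^1\subset[t_0,1)$.

The pair $(\lambda^0,d^0)$ has gap $\min(g,\Delta)$ on $(0,t_0]$, which equals $\Delta$ near $0$. Proposition 6 gives $\lambda^0\rightsquigarrow d^0$. Symmetrically, $\lambda^1\rightsquigarrow d^1$.

Finally, $(\Delta-g)_+$ has compact support in $(0,1)$, and its second derivative is the counting measure of $d^0\cup d^1$ minus $\nu$. Lemma 5(a), applied to finitely many terms, gives $d^0\cup d^1\to d$. ∎

## 5. Realizing a profile

**Lemma 8.** Let $\Delta:(0,\infty)\to[0,\infty]$, let $0<s\le\liminf_{t\downarrow0}\Delta(t)$ with $s=\infty$ allowed, and let $\rho>0$. There is a null sequence $\xi\subset(0,\rho]$, made of equal pairs and with sum $s$, such that $\Delta_1(t)=\Delta(t)-\sum(\xi_j-t)_+$ is nonnegative and $\Delta_1(t)/t\to\infty$ as $t\downarrow0$.

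*Proof.* Choose finite numbers $0=s_0<s_1<\cdots$ tending to $s$. Choose $\rho\ge t_1>t_2>\cdots$ tending to $0$, with $\Delta(t)\ge s_k+\sqrt t$ on $(0,t_k]$. Divide $s_k-s_{k-1}$ into an even number of equal pieces, each at most $t_k$. On $[t_{k+1},t_k]$ we then have $\sum(\xi_j-t)_+\le s_k$. ∎

**Proposition 9.** Suppose $(\lambda,d)$ has a profile, and exclude the case $a=b=\pm\infty$. Then $\lambda\rightsquigarrow d$. For infinite type, $\lambda\to d$.

*Proof.* We first make the profile vanish at the finite endpoints.

**Reduction at one endpoint.** Let $c$ be a finite endpoint with $\Delta(c)>0$, at which $d$ accumulates (repetitions count). Translate so that $c=0$. Choose $\rho$ so that $\Delta$ is bounded away from zero on $[-\rho,\rho]$, and this interval contains no other endpoint.

We use relations $\xi\to\xi'$ between absolutely summable lists with equal sums. We either replace $\xi$ by $\xi'$ in $\lambda$, or replace $\xi'$ by $\xi$ in $d$. In both cases it suffices to treat the new pair. The cost is

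$$\varphi(t)=\begin{cases}\sum(\xi_j-t)_+-\sum(\xi'_j-t)_+,&t\ge0,\\ \sum(t-\xi_j)_+-\sum(t-\xi'_j)_+,&t\le0.\end{cases}$$

It is continuous and compactly supported. Away from $0$ it has integer slopes, and its second derivative is the difference of the two counting measures. Hence $\Delta-\varphi$, if nonnegative, satisfies (P1)–(P3) for the new pair, with the same type.

*Step 1: arrange $\nu\{0\}=\infty$.* If this fails, take an infinite sublist of $d$ of one sign with very small sum $x$. Replace it by $(x,0^\infty)$, using Lemma 5(b). The cost is at most $|x|$ and is supported between $0$ and $x$.

*Step 2: arrange $\mu\{0\}=\infty$.* If this fails, then after a reflection $\lambda$ has positive terms tending to $0$. It also has a negative term, since otherwise (P1) gives $\Delta=0$ on $(-\infty,0)$. Let $w\le0$ be the supremum of the negative terms. On $(w,0)$ the profile is concave or infinite, so $\Delta>0$ on $(w,0]$.

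If $\Delta(w)>0$, choose a negative term $y$ so close to $w$ that $\Delta$ is bounded away from zero on $[y,0]$.

If $\Delta(w)=0$, integrality gives $\Delta(t)\ge t-w$ just to the right of $w$. Moreover $w$ is a term of $\lambda$. This is clear if $w$ is not essential. If it is essential, then $w=a$, and (P4) gives $\mu\{a\}\ge\kappa^+(a)\ge1$. Take $y=w$.

Now apply Lemma 5(c), with positive terms $u_n$ of very small sum $\varepsilon$. The cost is $\min(t-y,\varepsilon)$ on $[y,0]$, at most $\varepsilon$ on $[0,\varepsilon]$, and zero elsewhere. For small $\varepsilon$, the profile stays nonnegative and its positive endpoint values stay positive. If $y=a$ and $\Delta(a)=0$, both $\mu\{a\}$ and $\kappa^+(a)$ drop by one. So (P4) persists.

*Step 3: arrange $\Delta(0)=0$.* Apply Lemma 8 to $\min(\Delta(t),\Delta(-t))$ with $s=\Delta(0)$, and put $d'=d\cup\xi\cup(-\xi)$. Since $(x,-x)\to(0,0)$ and $\nu\{0\}=\infty$, we have $d'\to d$.

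The new profile is $\Delta(t)-\sum(\xi_j-|t|)_+$ for $t\ne0$, with value $0$ at $0$. For finite $s$, (P1)–(P3) follow as above. For $s=\infty$, the list $d'$ is nonsummable on both sides of $0$. So (P2) holds, and if $a<b$ then $\beta=\infty$ and (P3) holds. Finally, $0$ is balanced, since $\kappa^\pm(0)=\mu\{0\}=\infty$.

**The accumulation hypothesis.** If $a=b$, then $d$ accumulates there by (P1). For finite type, (4) makes $d$ accumulate at both endpoints.

For infinite type, suppose first that $\beta<\infty$. Then $d$ accumulates at a finite endpoint, say $a$. Either $\Delta(a)=\infty$, or $\Delta(b)=\infty$ and (4) forces accumulation at $b$. So we can reduce at an endpoint with infinite value, and this makes $\beta=\infty$.

Once $\beta=\infty$, Lemma 5(d) lets us replace the part of $d$ in $(a,b)$ by a dense list, without changing the profile. Thus in every case we can reduce at both endpoints.

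**Conclusion.** Now $\Delta$ vanishes at each finite endpoint. Distribute the copies of each endpoint according to (P4), matching $\nu\{c\}$ of them with the equal terms of $d$. Proposition 6 handles the parts outside $[a,b]$; their sums, measured from the endpoint, agree by (P2). For finite type, Proposition 7 handles the middle part.

For infinite type, move surplus copies inward, so that each outer part receives the minimum allowed number. Proposition 6 then gives $\to$. The middle part of $\lambda$ has $a$ and $b$ as essential points, by the definition of $K^+(a)$ and $K^-(b)$. Since $\beta=\infty$, Lemma 5(d) applies. ∎

**Proof of B(1), sufficiency in B(3), and C.** Suppose $a=b=\infty$, and order both lists increasingly. Since $\sum_{j\le n}\lambda_j=\sup_t\big(nt-\sum(t-\lambda_j)_+\big)$, (P1) gives $\sum_{j\le n}\lambda_j\le\sum_{j\le n}d_j$ for all $n$. By [BJS], for nondecreasing unbounded sequences these inequalities imply $d\in\mathcal D(\operatorname{diag}\lambda)$. The case $a=b=-\infty$ is symmetric.

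If $a=b$ is finite, or the type is finite, then $T$ is bounded and diagonalizable. Apply Proposition 9.

For infinite type, take eigenvectors outside $(a,b)$. Partition $(a,b)$ into a locally finite family of bounded half-open intervals, and take a basis of each spectral subspace. The resulting basis lies in the domain of $T$. Its diagonal $\lambda$ has the same mass as $\mu$ on each of these intervals, and at each point outside $(a,b)$. So $(\lambda,d)$ has the same profile, and $\lambda\to d$. This proves B(1). Direct sums give B(3).

For C, let $d\in\mathcal D(\operatorname{diag}\lambda)$ and decompose by B(3). Proposition 9 and Lemma 5(a), applied to the blocks, give $\lambda\rightsquigarrow d$. ∎

## 6. Proof of Theorem A

### Necessity

Identify the two bases, and let $A=U|A|$ be the polar decomposition. The self-adjoint operator

$$\widehat A=\begin{pmatrix}0&A\\A^*&0\end{pmatrix}$$

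has diagonal $(\pm d_i)$ in the basis $(e_i,\pm e_i)/\sqrt2$. Its spectral counting measure is symmetric, equals $\mu$ on $(0,\infty)$, and has mass $\dim\ker A+\dim\ker A^*$ at $0$. Its function $J$ is even. Lemma 2 gives $\delta\ge0$ and $J(b)\le\sigma$. Also

$$J(0)=\sum_i\Big(\tfrac12\langle(|A|+|A^*|)e_i,e_i\rangle-d_i\Big)=\tfrac12\sum_i\big\||A|^{1/2}(e_i-U^*e_i)\big\|^2.\tag{7}$$

**Case 1.** If $\sigma=0$, then (7) gives $|A|=|A|U^*=A^*$. So $A\ge0$, and Lemma 1 gives the stated condition.

**Case 2.** By Lemma 2, $J$ is a profile of finite type and $A-D$ is compact. Since $d_i\to b>0$, the operator $A$ is Fredholm of index zero. Evenness now gives $J'(0+)=\mu\{0\}-\nu\{0\}=\Delta'(0+)$. The second derivatives of $J$ and $\Delta$ agree on $(0,b)$, so

$$\Delta=J+\sigma-J(b)\ge J\quad\text{on }[0,b].$$

If $\sigma=0$, then $\Delta=J$ and $b$ is balanced.

It remains to prove the inequality involving $m$. If $m=0$, it is an eigenvalue and there is nothing to prove. Otherwise $U$ is unitary. Put

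$$Y=(|A|-m)^{1/2},\qquad u_i=\langle Ue_i,e_i\rangle,\qquad w_i=\tfrac12\big(\|Ye_i\|^2+\|YU^*e_i\|^2\big).$$

Then $d_i=mu_i+\langle Ye_i,YU^*e_i\rangle$, so $\big|d_i-m|u_i|\big|\le w_i$. By (7), $J(0)=\sum(m+w_i-d_i)$. Using (2), we get

$$J(0)+2d_k\ge m\sum_{i\ne k}(1-|u_i|)+m(1+|u_k|)\ge2m.$$

Equality forces $d_i=m|u_i|+w_i$, and hence $Ye_i=YU^*e_i$, for all $i\ne k$. If $m$ is not an eigenvalue, $Y$ is injective, so $U$ fixes these $e_i$. Then $e_k$ is an eigenvector of $U$, and $d_k=\langle|A|e_k,e_k\rangle>m$. This contradicts equality.

**Case 3.** Suppose $\sigma=0$. By Lemma 1 for $\widehat A$, the closed span of $\{e_i:d_i\ge b\}$ reduces $A$, and $A=A^*\ge b$ there. The complementary part is equivalent to $A_0=A_{<b}\oplus bI_{z^-}$, where

$$\mu\{b\}=\nu\{b\}+z^-+z^+,\qquad z^+\in K^+(b).$$

This gives the multiplicity inequality, and $(d_i)_{d_i<b}\in\mathcal T(A_0)$. We return to (3) at the end.

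### Sufficiency when (3) is not invoked

Call a list *available* if it is the diagonal of a real matrix representing $A$ in some pair of bases. Availability is preserved by changing signs. It is also preserved by $\rightsquigarrow$, applied to the quadratic form of the matrix.

**An initial list.** Suppose $A$ has infinite rank. Represent $|A|$ on $(\ker A)^\perp$ as a multiplication operator. Choose a basis $(f_j)$ of real functions, consisting of eigenvectors on $[b,\infty)$ and bases for a locally finite interval partition of $(0,b)$. Pair $f_j$ with $Uf_j$, and put $s_j=\langle|A|f_j,f_j\rangle$.

Choose an infinite set $N$ along which $s_j\to b$, with $\langle|A|f_j,f_k\rangle=0$ for distinct $j,k\in N$. Choose it sparsely, as follows.

- If $b>0$ and $\mu(b-\varepsilon,b]=\infty$ for all $\varepsilon$, take $s_j\le b$ on $N$. Arrange that deleting these terms preserves this property and the value of $\mu\{b\}$.
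- Otherwise take $s_j>b$ with $\sum_N(s_j-b)$ very small, leaving $b$ essential. If $\sigma>0$, deleting these terms preserves $\delta\ge0$ and $\sigma>0$.

For any infinite $N_1\subseteq N$, we can change the pairing. Match $\{f_j\}_{j\in N_1}$ and a basis of $\ker A$ bijectively with $\{Uf_j\}_{j\in N_1}$ and a basis of $\ker A^*$, never matching $f_j$ with $Uf_j$. This absorbs both kernels, whatever their dimensions, and makes $(s_j)_{j\notin N_1}\cup0^\infty$ available.

**Case 3.** Split $N$ into infinite sets $N_1,N_2$. Use $N_1$ as above, and change the signs on $N_2$. The resulting available list $\lambda$ has extreme essential points $\pm b$.

Since $L=\infty$, the pair $(\lambda,d)$ satisfies (P1)–(P3) with infinite type, taking the excesses as endpoint values. If an excess is zero, then $\lambda$ has infinitely many terms at or just inside that endpoint. So (P4) holds, at $b$ by hypothesis and at $-b$ because $d\ge0$. Proposition 9 applies.

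For closed unbounded $A$, the same construction with $b=\infty$, followed by Lemma 5(d), realizes every sequence.

**Case 1.** If $\sigma=0$, the equal kernel dimensions make $A$ equivalent to $|A|$, and Proposition 6 applies.

Let $\sigma>0$. There is an available list $\lambda\ge0$ with infinitely many zeros, nonnegative gap and positive excess. This follows from the construction above, or directly if $A$ has finite rank. As in Step 1 of Proposition 9, we may assume $\nu\{0\}=\infty$.

Apply Lemma 8 with $s$ equal to the remaining excess. Proposition 6, with $z=\infty$, gives $\lambda\rightsquigarrow d\cup\xi$. Change one sign in each equal pair of $\xi$, and use $(x,-x)\to(0,0)$. Thus $d$ is available.

**Case 2.** Since $\Delta(0)\ge0$, the operator $(b-|A|)_+$ is trace class. So $|A|$ has an eigenvalue list $s$ tending to $b$, and $A$ is equivalent to $\operatorname{diag}s$. Put $h=\Delta(0)$. Then

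$$\Delta(t)=h+\int(t-x)_+\,d(\mu-\nu)\qquad(0\le t\le b).$$

If $h=0$, extend $\Delta$ by zero on the left and by $\delta$ on the right. This is a profile for $(s,d)$, and Proposition 9 applies.

Let $h>0$. Choose $c$ with

$$0\le c<b,\qquad m-h/2\le c\le\min(m,\inf d),$$

and with $c>m-h/2$ if $m$ is not an eigenvalue. The hypotheses allow this, because $\inf d$ is attained if it is less than $b$.

Select terms $s_1\le\dots\le s_n$ of $s$ such that

$$\sum_{j<n}(s_j-c)<h\le\sum_{j\le n}(s_j-c).$$

Take the terms below $b$ in increasing order. If these run out, continue as follows.

- If $\sigma>0$, use terms in $[b,b+\varepsilon]$, starting with $b$ if it occurs. Their number is bounded independently of the small parameter $\varepsilon$.
- If $\sigma=0$, use the $z^-$ copies of $b$ supplied by balancedness. Here $z^-=\kappa^-(b)=\nu[0,b)-\mu[0,b)$. If this is finite, the eligible $s_j$ are as numerous as the $d_i<b$, and $h$ is the difference of their sums. Since $d_i\ge c$, enough terms exist.

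For small $\varepsilon$ we have $s_1-c\le h/2$. Replace the selected terms by $(c,\dots,c,x)$, where $x\in[c,s_n)$ is chosen to lower their sum by $h$. No term increases, and $h\ge2(s_1-c)$, so (1) holds. The resulting list $\eta$ is therefore available.

The cost $\varphi$ of this replacement equals $h$ on $[0,c]$, as does $\Delta$. Put $v=\min(s_n,b)$. On $[v,\infty)$, the cost vanishes if $s_n\le b$. Otherwise $\sigma>0$, and there the cost is at most $n\varepsilon$ and is supported in $[b,b+\varepsilon]$. So $\Delta-\varphi\ge0$ on $[v,\infty)$ for small $\varepsilon$. The list $\eta$ has at most one term in $(c,v)$, so Lemma 3 gives nonnegativity on $[c,v]$ too.

If $\sigma>0$, the value at $b$ stays positive. If $\sigma=0$, using $k$ copies of $b$ lowers both $\mu\{b\}$ and $\kappa^-(b)$ by $k$, so $b$ stays balanced. Hence $\Delta-\varphi$, extended by zero on the left, is a profile for $(\eta,d)$. Proposition 9 makes $d$ available.

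### The recursion

The part removed in (3) realizes $(d_i)_{d_i\ge b}$, by Proposition 6. Taking the direct sum of all removed parts with the final pair proves sufficiency.

Conversely, fix bases realizing $d$. The necessity argument in Case 3 gives $z^-\le z$. If $z^-=z$, the bases restrict to a realization of the next pair. If this holds at every stage before a limit stage, the reducing subspaces decrease to the spectral subspaces for $[0,c]$. The bases then realize the limit pair as well.

If $z^-<z$ at some first stage, the next operator is $A_0\oplus bI_{z-z^-}$, where $A_0$ realizes the remaining list and has essential norm $b_0<b$. Adding these copies of $b$ does not decrease $\delta$, and raises the excess by $(z-z^-)(b-b_0)>0$. In Case 2 it raises $\Delta$ by the same constant, and leaves the kernels, $m$ and the multiplicity of $m$ unchanged.

The necessary conditions already proved for $A_0$ therefore show that the next pair passes the test with positive excess. The recursion stops there and accepts, and (3) holds by the sufficiency proved above. ∎
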